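\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Arnold--Le Merdy functional calculus]
{A direct construction of the Arnold--Le Merdy functional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Arnold and Le Merdy proved that the negative generator of a bounded
$C_0$-semigroup on Hilbert space has a bounded functional calculus on
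an analytic Figa-Talamanca--Herz algebra $\A(\C_+)$. We give a short,
self-contained proof of this theorem, including uniqueness and the
constant $(\sup_t\norm{T_t})^2$. The calculus is obtained as a quotient
of the action of Fourier multipliers on compactly supported
vector-valued $L^2$-functions. The main tools are Plancherel's theorem
and the Riesz factorization of $H^1$-functions. No duality theory and no
holomorphic functional calculus are needed.
\end{abstract}

\section{Introduction}\label{Intro}

Consider a $C_0$-semigroup $(T_t)_{t\geq0}$ on a Hilbert space $H$, with
generator $-A$, and suppose that $C=\sup_{t\geq0}\norm{T_t}$ is finite.
A function $b\in L^1(\R_+)$ gives rise to a Laplace transform $L_b$ on
$\C_+=\{\mathrm{Re}\,z>0\}$ and to a Hille--Phillips operator
$\Gamma(A,b)$ on $H$:
\[
L_b(z)=\int_0^\infty b(t)e^{-tz}\,dt,\qquad
\Gamma(A,b)x=\int_0^\infty b(t)T_tx\,dt .
\]
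It is natural to ask how far the correspondence
$L_b\mapsto\Gamma(A,b)$ can be extended. The discrete version of this
question, for power bounded operators, was studied by Peller \cite{Pel}.
For semigroups, White \cite{White} and Haase \cite{Haase} obtained
estimates in terms of a Besov norm, and Batty, Gomilko and Tomilov
\cite{BGT} built a calculus on the whole corresponding Besov algebra.

Arnold and Le Merdy \cite{AL} went further. They introduced two Banach
algebras $\A_0(\C_+)\subset\A(\C_+)$, the second of which strictly
contains the homogeneous Besov algebra. Their main result
\cite[Theorem 4.4 and Corollary 4.6]{AL} states that on each of these
algebras, $L_b\mapsto\Gamma(A,b)$ extends uniquely to a bounded
homomorphism into $B(H)$, whose norm is at most $C^2$.

The boundary functions of the elements of $\A(\C_+)$ are sums
$F=\sum_j f_j\star h_j$, with $f_j$ bounded and uniformly continuous and
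$h_j\in H^1(\R)$. Estimating a single term is not hard. The difficulty
is to pass from there to a homomorphism, since $F$ has many such
representations. In \cite{AL}, the half-plane holomorphic calculus of
$A+\varepsilon$ and its convergence lemma are used to show that the
representation does not matter. The membership $L_b\in\A_0(\C_+)$ is
derived from a description of the dual of $\A_0$ and from a theorem on
translation invariant operators on $H^1(\R)$. A further regularization
then leads from $\A_0$ to $\A$. Another proof for $\A_0$ was given by
Arnold, Le Merdy and Zadeh \cite{ALZ}. It yields a finer estimate, and it
relies on a characterization of the $S^1$-bounded Fourier multipliers on
$H^1(\R)$ (see also \cite{LM} for further use of these multipliers).

The purpose of this note is to prove the theorem of Arnold and Le Merdy
without any of these tools. For a compactly supported
$\xi\in L^2(\R_+;H)$, put $Q\xi=\int_0^\infty T_t\xi(t)\,dt$, and let
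$M_F$ be the Fourier multiplier with symbol $F(-\,\cdot)$. For $F$ in a
dense subalgebra we show that
\begin{equation}\label{Idea}
\norm{QM_F\xi}\leq C^2\,\norm{F}_{\A}\,\norm{Q\xi}.
\end{equation}
The important feature is that $\norm{Q\xi}$, rather than a norm of
$\xi$, appears on the right. It allows us to define the calculus by
\begin{equation}\label{Def}
\rho(F)\,Q\xi=QM_F\xi .
\end{equation}
No representation of $F$ enters this formula, and $\rho$ is
multiplicative because $F\mapsto M_F$ is. Uniqueness comes from the same
formula, and the two algebras are handled simultaneously.

Several ingredients are borrowed. The product formula in Proposition
\ref{Algebra} is that of \cite[Proposition 3.4]{AL}, which follows
\cite{Pel}. The factorization argument of Lemma \ref{Multiplier} is the
one in \cite{Pel}, \cite[Proposition 4.16]{Pis} and
\cite[Lemma 4.3]{AL}, and is closely related to the transference method
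of \cite{Haase}. For exponentially stable semigroups, \eqref{Def} is an
adjoint form of the relation by which Zwart defines an unbounded
$H^\infty$-calculus through Toeplitz operators \cite{Zw,SZ}. Functions
with compact spectrum serve as a dense subalgebra in \cite{BGT} as well.
What we add is the estimate \eqref{Idea}, its use as a construction, and
an elementary proof that $L_b\in\A_0(\C_+)$. Everything needed is proved
below, apart from the textbook facts recalled at the end of this
introduction.

Section \ref{Mult} contains two lemmas on Fourier multipliers, and
Section \ref{Alg} deals with the algebras. The main result is Theorem
\ref{Main}, completed by Corollary \ref{Extension}. We do not revisit the
comparison with the Besov algebra or the $\gamma$-bounded variants in
\cite{AL}, nor the finer estimate of \cite{ALZ}.

\subsection*{Notation and convention}
We write $\R_+=[0,\infty)$ and extend functions on $\R_+$ by zero to
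$\R$. Inner products are linear in the first variable. We set
\[
\tau_tf=f(\,\cdot-t),\qquad
\widehat f(t)=\int_\R f(s)e^{-ist}\,ds,\qquad
\check f=\widehat f(-\,\cdot).
\]
The spaces $C_0(\R)$ and $BUC(\R)$, of continuous functions vanishing at
infinity and of bounded uniformly continuous functions, carry the
supremum norm. We use Plancherel's theorem on $L^2(\R;H)$, and the strong
continuity of the adjoint of a $C_0$-semigroup on $H$.

For $p=1,2$, the Hardy space $H^p(\R)$ consists of the functions in
$L^p(\R)$ whose Fourier transform vanishes on $(-\infty,0)$. We need
three classical facts (see \cite[Chapter II]{Gar} for the first and the
third).
\begin{itemize}
\item[(H1)] If $w,v\in H^2(\R)$, then $wv\in H^1(\R)$ and
$2\pi\,\widehat{wv}=\widehat w\star\widehat v$. Every $h\in H^1(\R)$ is
such a product, with $\norm{w}_2\norm{v}_2=\norm{h}_1$ (Riesz
factorization).
\item[(H2)] The space
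$\D=\{h\in H^1(\R):\widehat h\text{ has compact support}\}$ is contained
in $H^2(\R)$. It is dense in $H^1(\R)$, as convolution with Fej\'er
kernels shows.
\item[(H3)] The space $H^\infty(\R)$ consists of those
$F\in L^\infty(\R)$ for which $\int Fg=0$ whenever $g\in H^1(\R)$. If
$\mathcal P$ denotes the Poisson integral on the upper half-plane and
$\widetilde F(z)=\mathcal P[F](iz)$, then $F\mapsto\widetilde F$ is an
isometric algebra isomorphism from $H^\infty(\R)$ onto $H^\infty(\C_+)$.
For $b\in L^1(\R_+)$ it takes $\check b$ to $L_b$.
\end{itemize}

\section{Fourier multipliers on $L^2(\R;H)$}\label{Mult}

For $F\in L^\infty(\R)$, define a bounded operator $M_F$ on $L^2(\R;H)$
by
\[
\widehat{M_F\xi}(s)=F(-s)\widehat\xi(s).
\]
The map $F\mapsto M_F$ is an algebra homomorphism. We have $M_F=\tau_t$
when $F(s)=e^{its}$, and $M_{\check b}\,\xi=b\star\xi$ when
$b\in L^1(\R)$. For $\xi,\eta\in L^2(\R;H)$, consider the scalar function
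\[
[\xi,\eta](s)=\frac1{2\pi}\bigl\langle\widehat\xi(s),\widehat\eta(s)\bigr\rangle,
\qquad s\in\R .
\]

\begin{lem}\label{Plancherel}
The function $k=[\xi,\eta]$ is integrable, with
$\norm{k}_1\leq\norm{\xi}_2\norm{\eta}_2$. For $F\in L^\infty(\R)$ and
$t\in\R$,
\[
\langle M_F\xi,\eta\rangle=(F\star k)(0)
\qquad\text{and}\qquad
\widehat k(t)=\langle\tau_t\xi,\eta\rangle .
\]
\end{lem}

\begin{proof}
The bound and the first identity follow from the Cauchy--Schwarz
inequality and Plancherel's theorem. The second identity is the first one
for $F(s)=e^{its}$.
\end{proof}

Let $\K$ be the space of all $\xi\in L^2(\R;H)$ which vanish outside
some interval $[0,a]$. Note that $\K\subset L^1(\R_+;H)$.

\begin{lem}\label{Support}
If $f\in L^\infty(\R)$ and $h\in\D$, then $M_{f\star h}(\K)\subset\K$.
\end{lem}

\begin{proof}
Suppose that $\widehat h$ is supported in $[0,R]$ and $\xi$ in $[0,a]$.
Take any $\eta\in L^2(\R;H)$ vanishing on $[0,a+R]$, and let
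$k=[\xi,\eta]$. Then $\widehat k(t)=\langle\tau_t\xi,\eta\rangle=0$ for
$t\in[0,R]$, so $h\star k=0$. Hence
$\langle M_{f\star h}\xi,\eta\rangle=(f\star h\star k)(0)=0$. This means
that $M_{f\star h}\xi$ is supported in $[0,a+R]$.
\end{proof}

\section{The algebras $\A_0$ and $\A$}\label{Alg}

From now on, $E$ stands for either $C_0(\R)$ or $BUC(\R)$.

\subsection{Definitions}
The following spaces were introduced in \cite{AL}.

\begin{df}
The space $\A_E$ consists of the functions $F\colon\R\to\C$ of the form
\begin{equation}\label{Rep}
F=\sum_{j\geq1}f_j\star h_j,\qquad f_j\in E,\quad h_j\in H^1(\R),\quad
\sum_{j\geq1}\norm{f_j}_\infty\norm{h_j}_1<\infty .
\end{equation}
The norm $\norm{F}_{\A_E}$ is the infimum of the last sum over all such
representations. We write $\A_0(\R)$ for $\A_E$ when $E=C_0(\R)$, and
$\A(\R)$ when $E=BUC(\R)$.
\end{df}

The series in \eqref{Rep} converges uniformly, so $F$ is continuous and
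$\norm{F}_\infty\leq\norm{F}_{\A_E}$. It also converges in $\A_E$. By
concatenating representations, one sees that absolutely convergent series
converge in $\A_E$, which is therefore a Banach space. The inclusion
$\A_0(\R)\subset\A(\R)$ is contractive.

For $f\in E$ and $g,h\in H^1(\R)$, the function $h(-\,\cdot)\star g$ has
zero Fourier transform, so
$\int(f\star h)g=\int f\cdot(h(-\,\cdot)\star g)=0$. Thus
$\A_E\subset H^\infty(\R)$ by (H3). The spaces $\A_0(\C_+)$ and
$\A(\C_+)$ are defined as the images of $\A_0(\R)$ and $\A(\R)$ under
$F\mapsto\widetilde F$, with the transported norms. We may therefore work
on the real line, where $\check b$ plays the role of $L_b$.

\subsection{Products and Laplace transforms}

\begin{prop}\label{Algebra}
The space $\A_E$ is a Banach algebra under pointwise multiplication.
\end{prop}

\begin{proof}
Let $f_1,f_2\in E$ and $h_1,h_2\in\D$. For $s\in\R$, put
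$\varphi_s=f_1\,\tau_sf_2$ and $\psi_s=h_1\,\tau_{-s}h_2$. The map
$s\mapsto\varphi_s$ is continuous into $E$. By (H1) and (H2), the map
$s\mapsto\psi_s$ is continuous into $H^1(\R)$. Moreover
$\int\norm{\psi_s}_1\,ds=\norm{h_1}_1\norm{h_2}_1$. Hence
$\int\varphi_s\star\psi_s\,ds$ exists as a Bochner integral in $\A_E$.
Its value at $u\in\R$ is
\[
\iint f_1(u-t)h_1(t)\,f_2(u-t-s)h_2(t+s)\,ds\,dt
=(f_1\star h_1)(u)\,(f_2\star h_2)(u).
\]
So this product belongs to $\A_E$, and
\begin{equation}\label{Product}
\norm{(f_1\star h_1)(f_2\star h_2)}_{\A_E}
\leq\norm{f_1}_\infty\norm{h_1}_1\norm{f_2}_\infty\norm{h_2}_1 .
\end{equation}

Since $\D$ is dense, for any $\delta>0$ each $h\in H^1(\R)$ is the sum of
a series in $\D$ whose terms have total norm at most
$(1+\delta)\norm{h}_1$. Requiring $h_j\in\D$ in \eqref{Rep} thus changes
neither the space nor the norm. Multiplying two such series term by term
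and applying \eqref{Product}, we get $FG\in\A_E$ and
$\norm{FG}_{\A_E}\leq\norm{F}_{\A_E}\norm{G}_{\A_E}$ for all
$F,G\in\A_E$.
\end{proof}

The next proof uses the usual trapezoidal functions of Fourier analysis
(compare \cite[Theorem 2.6.1]{Rud}).

\begin{prop}\label{Laplace}
If $b\in L^1(\R_+)$, then $\check b\in\A_E$ and
$\norm{\check b}_{\A_E}\leq\norm{b}_1$.
\end{prop}

\begin{proof}
Fix $q>1$. Suppose first that $b$ is supported in $[a,qa]$ for some
$a>0$. Define $w,v\in H^2(\R)$ by $\widehat w=1_{[0,a]}$ and
$\widehat v=1_{[0,qa]}$, and let $h=2\pi a^{-1}wv\in H^1(\R)$. Then
$\norm{h}_1\leq2\pi a^{-1}\norm{w}_2\norm{v}_2=\sqrt q$, and
$\widehat h=a^{-1}1_{[0,a]}\star1_{[0,qa]}$ equals $1$ on $[a,qa]$.
Consequently $\check b=\check b\star h$. Since $\check b\in C_0(\R)$ and
$\norm{\check b}_\infty\leq\norm{b}_1$, we obtain
$\norm{\check b}_{\A_E}\leq\sqrt q\,\norm{b}_1$.

For a general $b$, apply this to each function $b1_{[q^n,q^{n+1})}$, sum
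over $n\in\Z$, and let $q\to1$.
\end{proof}

\section{The functional calculus}\label{FC}

Let $(T_t)_{t\geq0}$, $A$ and $C$ be as in the introduction. Define
\[
Q\colon\K\to H,\qquad Q\xi=\int_0^\infty T_t\xi(t)\,dt .
\]
The range of $Q$ is dense. Indeed, with $c_n=n1_{[0,1/n]}$, we have
\begin{equation}\label{Dense}
Q(c_nx)=\Gamma(A,c_n)x\longrightarrow x,\qquad x\in H .
\end{equation}
Next let
\[
\G=\{F\in\A_E\,:\,M_F(\K)\subset\K\}.
\]
This is a subalgebra of $\A_E$, and it is dense by Lemma \ref{Support}
and (H2).

\subsection{The key estimate}

\begin{lem}\label{Multiplier}
Let $(S_t)_{t\geq0}$ be a $C_0$-semigroup on $H$ with $\norm{S_t}\leq C$,
and let $x,y\in H$. Suppose that $k\in L^1(\R)$ satisfies
$\widehat k(t)=\langle S_tx,y\rangle$ for all $t\geq0$. Then
\[
\norm{h\star k}_1\leq C^2\norm{x}\norm{y}\norm{h}_1,\qquad h\in H^1(\R).
\]
\end{lem}

\begin{proof}
Write $h=wv$ as in (H1). Define $\alpha,\beta\in L^2(\R;H)$, supported in
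$(-\infty,0]$ and $[0,\infty)$ respectively, by
\[
\alpha(-r)=\widehat w(r)\,S_rx,\qquad
\beta(r)=\overline{\widehat v(r)}\,S_r^*y,\qquad r\geq0 .
\]
Then $\norm{\alpha}_2\norm{\beta}_2\leq2\pi C^2\norm{x}\norm{y}\norm{h}_1$.
For $t\geq0$, the semigroup law gives
\[
\langle\tau_t\alpha,\beta\rangle
=\int_0^t\widehat w(t-r)\widehat v(r)\,\langle S_{t-r}x,S_r^*y\rangle\,dr
=2\pi\,\widehat h(t)\widehat k(t).
\]
For $t<0$, both $\langle\tau_t\alpha,\beta\rangle$ and $\widehat h(t)$
vanish. By Lemma \ref{Plancherel}, the integrable functions
$[\alpha,\beta]$ and $2\pi\,h\star k$ have the same Fourier transform.
They are thus equal, and the same lemma gives
$2\pi\norm{h\star k}_1\leq\norm{\alpha}_2\norm{\beta}_2$.
\end{proof}

\begin{prop}\label{Key}
For all $F\in\G$ and $\xi\in\K$,
\[
\norm{QM_F\xi}\leq C^2\norm{F}_{\A_E}\norm{Q\xi}.
\]
\end{prop}

\begin{proof}
Let $\varepsilon>0$, let $S_t=e^{-\varepsilon t}T_t$, and let
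$Q_\varepsilon$ be defined like $Q$, with $S_t$ in place of $T_t$. Fix
$y\in H$ and put $\eta(r)=S_r^*y$ for $r\geq0$. Then
$\eta\in L^2(\R_+;H)$, and
$\langle\zeta,\eta\rangle=\langle Q_\varepsilon\zeta,y\rangle$ for every
$\zeta\in\K$. By Lemma \ref{Plancherel}, the function $k=[\xi,\eta]$
satisfies
\[
\widehat k(t)=\langle Q_\varepsilon\tau_t\xi,y\rangle
=\langle S_tQ_\varepsilon\xi,y\rangle,\qquad t\geq0 .
\]
So Lemma \ref{Multiplier} applies with $x=Q_\varepsilon\xi$. For any
representation \eqref{Rep} of $F$, we get
\begin{align*}
|\langle Q_\varepsilon M_F\xi,y\rangle|=|(F\star k)(0)|
&\leq\sum_j\norm{f_j}_\infty\norm{h_j\star k}_1\\
&\leq C^2\norm{Q_\varepsilon\xi}\norm{y}\sum_j\norm{f_j}_\infty\norm{h_j}_1 .
\end{align*}
Hence
$\norm{Q_\varepsilon M_F\xi}\leq C^2\norm{F}_{\A_E}\norm{Q_\varepsilon\xi}$.
Both $\xi$ and $M_F\xi$ are integrable, so we may let $\varepsilon\to0$
by dominated convergence.
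\end{proof}

\subsection{Functional calculus on $\A_0(\C_+)$ and $\A(\C_+)$}

We can now prove the theorem of Arnold and Le Merdy.

\begin{thm}\label{Main}
Let $\mathfrak A$ be either $\A_0(\C_+)$ or $\A(\C_+)$. There is exactly
one bounded homomorphism $\rho\colon\mathfrak A\to B(H)$ such that
\begin{equation}\label{HP}
\rho(L_b)=\Gamma(A,b),\qquad b\in L^1(\R_+).
\end{equation}
It satisfies $\norm{\rho}\leq C^2$.
\end{thm}

\begin{proof}
We identify $\mathfrak A$ with $\A_E$, and $L_b$ with $\check b$.

\smallskip
\emph{Existence.} Let $F\in\G$. By Proposition \ref{Key} and
\eqref{Dense}, there is a unique operator $\rho(F)\in B(H)$ such that
\[
\rho(F)Q\xi=QM_F\xi,\qquad\xi\in\K,
\]
and $\norm{\rho(F)}\leq C^2\norm{F}_{\A_E}$. The map $\rho$ is linear on
$\G$. It is multiplicative because
\[
\rho(F)\rho(G)Q\xi=\rho(F)QM_G\xi=QM_FM_G\xi=\rho(FG)Q\xi,
\qquad F,G\in\G .
\]
Since $\G$ is dense in the Banach algebra $\A_E$, the map $\rho$ extends
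to a homomorphism on $\A_E$ with $\norm{\rho}\leq C^2$.

If $b\in L^1(\R_+)$ has compact support, then $\check b\in\G$, and
Fubini's theorem gives
\[
\rho(\check b)Q\xi=Q(b\star\xi)=\Gamma(A,b)Q\xi,\qquad\xi\in\K .
\]
So \eqref{HP} holds for such $b$. By Proposition \ref{Laplace}, both
sides of \eqref{HP} depend continuously on $b\in L^1(\R_+)$, so it holds
for all $b$.

\smallskip
\emph{Uniqueness.} Let $\sigma$ be another bounded homomorphism
satisfying \eqref{HP}. Let $F\in\G$ and $x\in H\setminus\{0\}$. Define
$d_n\in L^2(\R)$ by $\widehat{d_n}=F(-\,\cdot)\widehat{c_n}$. Then
$d_nx=M_F(c_nx)$ belongs to $\K$, so $d_n\in L^1(\R_+)$ and
$\check d_n=F\check c_n$. Applying $\sigma$ and $\rho$ to this identity,
we find
\[
\sigma(F)\Gamma(A,c_n)x=\Gamma(A,d_n)x=\rho(F)\Gamma(A,c_n)x .
\]
By \eqref{Dense}, it follows that $\sigma(F)x=\rho(F)x$. Thus
$\sigma=\rho$ on $\G$, and hence on $\A_E$.
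\end{proof}

As in \cite{AL}, denote by $\rho_{0,A}$ and $\rho_A$ the homomorphisms
obtained on $\A_0(\C_+)$ and on $\A(\C_+)$.

\begin{cor}\label{Extension}
The map $\rho_A$ is the only bounded homomorphism on $\A(\C_+)$ which
extends $\rho_{0,A}$. Furthermore,
\[
\norm{\Gamma(A,b)}\leq C^2\norm{L_b}_{\A(\C_+)},\qquad b\in L^1(\R_+).
\]
\end{cor}

\begin{proof}
The restriction of $\rho_A$ to $\A_0(\C_+)$ is a bounded homomorphism
satisfying \eqref{HP}, so it equals $\rho_{0,A}$. Any bounded
homomorphism extending $\rho_{0,A}$ satisfies \eqref{HP}, so it equals
$\rho_A$. The estimate follows from \eqref{HP} and
$\norm{\rho_A}\leq C^2$.
\end{proof}

\begin{rem}
When $E=BUC(\R)$, the proofs of Proposition \ref{Laplace} and of
\eqref{HP} apply without change if $b(t)\,dt$ is replaced by a bounded
Borel measure $\mu$ on $(0,\infty)$. Hence the Laplace transform $L_\mu$
lies in $\A(\C_+)$, has norm at most $\norm{\mu}$, and satisfies
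$\rho_A(L_\mu)x=\int T_tx\,d\mu(t)$. In particular $\rho_A$ takes
$z\mapsto e^{-tz}$ to $T_t$ for every $t>0$. In \cite[Remark 5.5]{AL},
this compatibility is obtained by way of the Besov algebra.
\end{rem}

\end{document}
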